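# The vector Komlós bound in bounded dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolov proved that the columns of a matrix with column norms at most 1 can be colored by unit vectors in $\mathbb R^n$ so that every row sum has norm at most 1. We prove that colors in $\mathbb R^r$ already achieve $1+O(r^{-2/3})$, whatever the size of the matrix. So dimension $O(\varepsilon^{-3/2})$ suffices for the bound $1+\varepsilon$. For $r=1$, which is the Komlós problem itself, we lower the constant from $6.9013$ to $6.74$.

## 1. Introduction

Write $|\cdot|$ for the Euclidean norm. Call $A=(a_{ij})\in\mathbb R^{m\times n}$ a *Komlós matrix* if its columns have norm at most 1. Put

$$
\operatorname{vecdisc}_r(A)=\min_{u_1,\dots,u_n\in S^{r-1}}\ \max_{i\le m}\Big|\sum_j a_{ij}u_j\Big|,
\qquad K_r=\sup_A\ \operatorname{vecdisc}_r(A).
$$

The supremum is over Komlós matrices of all sizes. Clearly $K_1\ge K_2\ge\dots\ge1$. The Komlós conjecture is the statement $K_1<\infty$.

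### Previous results

*Dimension growing with the matrix.* Nikolov [8] proved $\operatorname{vecdisc}_n(A)\le1$ for every Komlós matrix. Chewi, Gerber, Rigollet and Turner [3, Theorem 10] obtained $1+\varepsilon$ in dimension $O(\varepsilon^{-2}\log(mn))$, by an online algorithm.

*Fixed dimension.* Guillen and Kobzar [4] proved $K_2\le46\sqrt2$. Guo, Fang and Lu [5] proved the Komlós conjecture, with $K_1\le3\sqrt{2\pi}\approx7.52$, and Karingula and Lovett [6] simplified their proof. Akbas and Sra [1] proved $K_1<6.9013$. To my knowledge this was also the best bound on $K_r$ for every fixed $r$. Kunisky [7] proved $K_1\ge1+\sqrt2$.

The first group of results has the sharp constant but unbounded dimension. The second has bounded dimension but a large constant.

### New results

Let $\beta_r^2$ be the first Dirichlet eigenvalue of the unit ball of $\mathbb R^r$. Thus $\beta_r$ is the first positive zero of the Bessel function $J_{r/2-1}$.

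**Theorem 1.** *For every integer $r\ge3$ and every real $\theta\ge2$,*

$$
\frac1{K_r^2}\ \ge\ \Big(\frac{r-2}{2\beta_r}\Big)^2\Big(1+\frac\theta r\Big)^{-6}-\frac{16}{\theta^4}. \tag{1}
$$

*Consequently $K_r\le1+3r^{-2/3}$ for all sufficiently large $r$.*

For example, $K_{20}<3.28$, $K_{100}<1.36$ and $K_{1000}<1.06$. Any $n$ vectors span at most $n$ dimensions, so letting $r\to\infty$ recovers Nikolov's theorem with its exact constant.

**Theorem 2.** *$K_1\le6.74$. That is, any $v_1,\dots,v_n\in\mathbb R^m$ with $|v_j|\le1$ admit signs with $\|\sum_j\varepsilon_jv_j\|_\infty<6.74$.*

By monotonicity, Theorem 2 also improves the previous bound in the small dimensions where (1) is weak. Both theorems are existence results, and I claim no efficient algorithm. I do not know whether $K_r=1$ for some finite $r$.

### Method and credit

We eliminate one column at a time while preserving convexity, as in Banaszczyk [2]. Lifting a nearly translation-invariant density is the idea of Guo, Fang and Lu [5]. The induction on barycenters follows Karingula and Lovett [6]. Dirichlet energy, equivalently Fisher information, was used in this context by Smirnov and Vershynin [10] and by Akbas and Sra [1].

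A convex set in $\mathbb R^r$ contains a unit vector if it meets the unit ball and has larger volume than that ball. We must therefore certify both the position and the size of a fiber. The lift in [5] controls position by cutting each fiber down to a window, which loses a constant factor in size.

The new ingredient for Theorem 1 is Lemma 3. It certifies position and size together, does not increase the energy, and loses only a factor $1+o(1)$ in size. For Theorem 2 we replace the window by a better volume-preserving mixture of erosions and dilations.

## 2. Standard facts

Let $b_r$ be the volume of the unit ball in $\mathbb R^r$, and let $\operatorname{vrad}(S)=(\operatorname{vol}(S)/b_r)^{1/r}$.

**(F1)** If an integrable random vector takes its values in a convex set $S\subseteq\mathbb R^k$, then its mean lies in $S$. The set need not be closed.

**(F2)** (Brunn–Minkowski.) For nonempty bounded convex $S_0,S_1\subset\mathbb R^r$ and $\lambda\in[0,1]$,
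$$\operatorname{vrad}((1-\lambda)S_0+\lambda S_1)\ge(1-\lambda)\operatorname{vrad}(S_0)+\lambda\operatorname{vrad}(S_1).$$

**(F3)** (Sharp $L^1$ Sobolev inequality.) For $G\in W^{1,1}(\mathbb R^r)$, we have $r\,b_r^{1/r}\|G\|_{r/(r-1)}\le\|\nabla G\|_1$.

**(F4)** Let $\Omega$ be a $\sigma$-finite measure space, $\psi\in L^2(\mathbb R^k\times\Omega)$ and $e\in\mathbb R^k$. The quantity $\sup_{\delta\ne0}\|\psi(\cdot+\delta e,\cdot)-\psi\|_2/|\delta|$ is finite exactly when the weak derivative $\partial_e\psi$ lies in $L^2$. It then equals $\|\partial_e\psi\|_2$. This follows from Plancherel's theorem.

For nonnegative integrable functions, not necessarily of mass one, write $d(f_0,f_1)=\|\sqrt{f_0}-\sqrt{f_1}\|_2$.

## 3. Certifying position and size together

Fix $r\ge3$ and $\theta\ge2$, and set

$$
R=\theta^2/4,\qquad \eta=1/R=4\theta^{-2}\le1,\qquad B=\{t\in\mathbb R^r:|t|\le R\}.
$$

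Let $g(x)=x^2e^{-x/\theta}/(2\theta^3)$ for $x>0$, and $g(x)=0$ otherwise. This is a $C^1$ probability density, and $g$ and $g'$ are bounded. Direct integration gives

$$
\int g'=0,\qquad \int_0^\infty\frac{g'^2}{g}=\theta^{-2},\qquad \int e^{-x/r}g(x)\,dx=(1+\theta/r)^{-3}. \tag{2}
$$

For an integrable $f:B\to[0,\infty)$ and $h>0$, define

$$
W_f(h)=\int_B\Big(\frac{f(t)}{f(t)+h}\Big)^2dt\ \le\ \operatorname{vol}\{f>0\}. \tag{3}
$$

This is a smoothed version of the volume of $\{f>h\}$. For $t\in B$, $q>0$ and $z\in\mathbb R$, define

$$
P_f(t,q,z)=\frac{f(t)}{(1+q)^2}\;g\big(\log W_f(qf(t))-z\big),
\qquad
Q_f(z)=\iint P_f(t,q,z)\,dt\,dq .
$$

We set $P_f=0$ where $f(t)=0$, and $P_f\equiv0$ if $f=0$ almost everywhere. Both $P_f$ and $Q_f$ have total mass $\int f$. On $\{f>0\}$, the substitution $h=qf(t)$ gives

$$
\frac{f(t)}{(1+q)^2}\,dt\,dq=\Big(\frac{f(t)}{f(t)+h}\Big)^2dt\,dh. \tag{4}
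$$

The variable $t$ is a point of $\{f>0\}$, and $e^z$ is a lower bound on the volume of that set. Recording both may increase $d$. The next lemma shows that forgetting $(t,q)$ with probability $\eta$ compensates for this.

**Lemma 3 (contraction).** *For all integrable $f_0,f_1:B\to[0,\infty)$,*

$$
(1-\eta)\,d(P_{f_0},P_{f_1})^2+\eta\,d(Q_{f_0},Q_{f_1})^2\le d(f_0,f_1)^2 .
$$

*Proof.* We may assume that each $f_i$ is identically zero or has positive integral, and that they are not both zero. For $\lambda\in[0,1]$ put

$$
f=f_\lambda=\big((1-\lambda)\sqrt{f_0}+\lambda\sqrt{f_1}\big)^2\le f_0+f_1 .
$$

Write $W,P,Q$ for $W_f,P_f,Q_f$. A dot denotes differentiation in $\lambda$.

For $0<\lambda<1$, the set $\{f>0\}$ does not depend on $\lambda$. On this set let $\xi=\dot f/f$. Then

$$
|\xi|\le\frac2{\min(\lambda,1-\lambda)},\qquad \int f\xi^2=4\,d(f_0,f_1)^2. \tag{5}
$$

The bounds on $\xi$, $g$ and $g'$ justify all differentiations under the integral sign below.

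**Step 1: the derivative of the size statistic.** For $h>0$, let $\langle\cdot\rangle$ denote the average over $t$ with respect to the probability density $W(h)^{-1}(f/(f+h))^2$. Put

$$
\alpha=\frac{2h}{f+h}\in[0,2],\qquad V(h)=\langle\xi^2\rangle-\langle\xi\rangle^2 .
$$

Differentiating (3) gives $\partial_\lambda\log W=\langle\alpha\xi\rangle$ and $h\,\partial_h\log W=-\langle\alpha\rangle$. Fix $(t,q)$ and let $h=qf(t)$, so that $\dot h=h\,\xi(t)$. The total derivative of $\log W(qf(t))$ in $\lambda$ is then

$$
\Delta(t,h)=\langle\alpha\xi\rangle-\langle\alpha\rangle\,\xi(t)
=\operatorname{Cov}(\alpha,\xi)-\langle\alpha\rangle\big(\xi(t)-\langle\xi\rangle\big).
$$

By Cauchy–Schwarz, $\operatorname{Cov}(\alpha,\xi)^2\le\operatorname{Var}(\alpha)\,V$. Hence, for each $h$,

$$
\langle\Delta\rangle^2\le\langle\Delta^2\rangle=\operatorname{Cov}(\alpha,\xi)^2+\langle\alpha\rangle^2V\le\langle\alpha^2\rangle V\le4V. \tag{6}
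$$

**Step 2: the infinitesimal inequality.** With $g$ and $g'$ evaluated at $\log W(h)-z$,

$$
\dot P=\frac{f(t)}{(1+q)^2}\,\big(\xi g+\Delta g'\big).
$$

Quotients below are integrated only where the denominator is positive. Integrate first in $z$ using (2), which removes the cross term, and then apply (4). This gives

$$
\int\frac{\dot P^2}{P}=\int_0^\infty W\,\big(\langle\xi^2\rangle+\theta^{-2}\langle\Delta^2\rangle\big)\,dh. \tag{7}
$$

Also by (4),

$$
Q(z)=\int_0^\infty Wg\,dh,\qquad \dot Q(z)=\int_0^\infty W\,\big(\langle\xi\rangle g+\langle\Delta\rangle g'\big)\,dh .
$$

Note that $g'=0$ wherever $g=0$. Cauchy–Schwarz in $h$, followed by integration in $z$, gives

$$
\int\frac{\dot Q^2}{Q}\le\int_0^\infty W\,\big(\langle\xi\rangle^2+\theta^{-2}\langle\Delta\rangle^2\big)\,dh. \tag{8}
$$

Combine (6), (7) and (8). Since $\eta=4\theta^{-2}$,

$$
(1-\eta)\int\frac{\dot P^2}P+\eta\int\frac{\dot Q^2}Q
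\le\int_0^\infty W\,\big(\langle\xi^2\rangle-\eta V+4\theta^{-2}V\big)\,dh
=\int f\xi^2. \tag{9}
$$

The last equality uses (4) again.

**Step 3: integration in $\lambda$.** For fixed arguments, $P$ and $Q$ are $C^1$ functions of $\lambda\in(0,1)$. They are also continuous at the endpoints $i=0,1$. For $P$ this follows from the continuity of $W$ when $f_i(t)>0$, and from $P\le f(t)\|g\|_\infty$ when $f_i(t)=0$. For $Q$ it follows by dominated convergence.

Any nonnegative function $p(\lambda)$ with this regularity satisfies

$$
\big(\sqrt{p(1)}-\sqrt{p(0)}\big)^2\le\frac14\int_{\{p>0\}}\frac{\dot p^2}p\,d\lambda .
$$

To see this, apply Cauchy–Schwarz to the derivative of $\sqrt{p+\epsilon}$, note that $\dot p=0$ where $p=0$, and let $\epsilon\downarrow0$. Apply this inequality pointwise to $P$ and $Q$, integrate, and use (9) and (5). ∎

**Lemma 4 (size).** *If $f\in W^{1,1}(\mathbb R^r)$ is nonnegative and vanishes outside $B$, then*

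$$
b_r^{1/r}\int_0^\infty W_f(h)^{1-1/r}\,dh\le\frac{\|\nabla f\|_1}{r-2}.
$$

*Proof.* Let $\gamma=2-2/r>1$ and $G_h(x)=(x/(x+h))^\gamma$. This function is increasing, Lipschitz and $C^1$ on $[0,\infty)$, and $G_h(0)=0$. We have $\|G_h(f)\|_{r/(r-1)}=W_f(h)^{1-1/r}$. So (F3) gives

$$
r\,b_r^{1/r}\,W_f(h)^{1-1/r}\le\int G_h'(f)\,|\nabla f|\,dt .
$$

For every $x>0$,

$$
\int_0^\infty G_h'(x)\,dh=\gamma\int_0^\infty\frac{q\,dq}{(1+q)^{\gamma+1}}=\frac1{\gamma-1}=\frac r{r-2},
$$

and $G_h'(0)=0$. Integrating the previous inequality over $h$ proves the lemma. ∎

## 4. Proof of Theorem 1

We keep $r,\theta,R,\eta,B$ as above. The following proposition applies to arbitrary convex constraints.

**Proposition 5.** *Let $0<2\kappa<(r-2)(1+\theta/r)^{-3}$. Let $\Omega$ be a $\sigma$-finite measure space, and let $(X,\omega)$ have a probability density $F$ on $(\mathbb R^r)^n\times\Omega$. Let $\ell:\Omega\to\mathbb R^k$ be measurable with $\mathbb E|\ell(\omega)|<\infty$, and let $\mathcal C\subseteq(\mathbb R^r)^n\times\mathbb R^k$ be convex. Suppose that:*

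1. *whenever $F(x,\omega)>0$, we have $x\in B^n$ and $(x,\ell(\omega))\in\mathcal C$;*
2. *$\mathbb EX=0$;*
3. *$\|\nabla_{x_j}\sqrt F\|_2\le\kappa$ for $j=1,\dots,n$.*

*Then there are $u_1,\dots,u_n\in S^{r-1}$ with $(u_1,\dots,u_n,\mathbb E\ell)\in\mathcal C$.*

*Proof.* We use induction on $n$, for all $\Omega$ and $k$ at once. The case $n=0$ is (F1).

Let $n\ge1$. Write $x=(y,t)$ with $t=x_n$, and put $f_{y,\omega}=F(y,\cdot,\omega)$. After setting $F$ to zero on a null set, we may assume that every $f_{y,\omega}$ is integrable.

**The new density.** Let

$$
\Omega'=\Omega\times\Big(\big(B\times(0,\infty)\times\mathbb R\big)\ \sqcup\ \mathbb R\Big),
$$

with Lebesgue measure on both pieces of the disjoint union. Define $F'$ on $(\mathbb R^r)^{n-1}\times\Omega'$ to be $(1-\eta)P_{f_{y,\omega}}(t,q,z)$ on the first piece and $\eta\,Q_{f_{y,\omega}}(z)$ on the second.

Equivalently, draw $(y,t,\omega)$ from $F$. Independently draw $q$ with density $(1+q)^{-2}$ and $N$ with density $g$. Put

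$$
h=q\,f_{y,\omega}(t),\qquad z=\log W_{f_{y,\omega}}(h)-N .
$$

Then, independently with probability $\eta$, forget $(t,q)$.

The law of $(y,\omega)$ is unchanged, so $F'$ satisfies hypothesis 2. Let $e$ be a coordinate direction in $y$. Apply Lemma 3 to $f_{y+\delta e,\omega}$ and $f_{y,\omega}$, and integrate over $(y,\omega)$. This gives

$$
d\big(F'(\cdot+\delta e,\cdot),F'\big)\le d\big(F(\cdot+\delta e,\cdot),F\big).
$$

By (F4), $\|\partial_e\sqrt{F'}\|_2\le\|\partial_e\sqrt F\|_2$. So $F'$ satisfies hypothesis 3 with the same $\kappa$.

**The new labels.** Define $\ell'=(\ell,s,\tau,\rho)$ on $\Omega'$ by

$$
s=(e^z/b_r)^{1/r},\qquad
(\tau,\rho)=\begin{cases}(t,0)&\text{on the first piece,}\\ (0,R)&\text{on the second piece.}\end{cases}
$$

By (3), $s\le R$ where $F'>0$, so $\ell'$ is integrable. We have

$$
\mathbb E\tau=(1-\eta)\,\mathbb EX_n=0,\qquad \mathbb E\rho=\eta R=1. \tag{10}
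$$

To bound $\mathbb Es$, let $S=(W_{f_{y,\omega}}(h)/b_r)^{1/r}$. Then $s=Se^{-N/r}$, with $N$ independent of $S$. By (4), the triple $(y,\omega,h)$ has density $W_{f_{y,\omega}}(h)$.

By hypothesis 3 and Fubini's theorem, $\sqrt{f_{y,\omega}}\in H^1(\mathbb R^r)$ for almost every $(y,\omega)$, and then $f_{y,\omega}\in W^{1,1}(\mathbb R^r)$. Lemma 4 and Cauchy–Schwarz give

$$
\mathbb E\frac1S\le\frac{\|\nabla_tF\|_1}{r-2}\le\frac{2\|\nabla_t\sqrt F\|_2}{r-2}\le\frac{2\kappa}{r-2}.
$$

By Jensen's inequality and (2),

$$
\mathbb Es\ge\frac{r-2}{2\kappa}\,(1+\theta/r)^{-3}>1. \tag{11}
$$

**The new convex set.** Let $\mathcal C_{y,l}=\{t\in B:(y,t,l)\in\mathcal C\}$. Let $\mathcal C'$ consist of all $(y,l,s,\tau,\rho)$ such that

* $\mathcal C_{y,l}$ contains a point $t$ with $|t-\tau|\le\rho$, and
* $\operatorname{vrad}(\mathcal C_{y,l})\ge s$.

The fiber over a convex combination of two points $(y,l)$ contains the corresponding Minkowski combination of their fibers. So $\mathcal C'$ is convex, by the triangle inequality and (F2).

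Suppose $F'>0$ at some point. Then $y\in B^{n-1}$, and the fiber $\mathcal C_{y,\ell(\omega)}$ contains $\{f_{y,\omega}>0\}$. Since $g$ vanishes on $(-\infty,0]$, (3) shows that this set has volume at least $e^z$. So the fiber has volume radius at least $s$.

On the first piece the fiber contains $\tau=t$. On the second piece it is a nonempty subset of $B$, so it has a point within distance $\rho=R$ of $\tau=0$. Thus hypothesis 1 holds for $F'$, $\ell'$ and $\mathcal C'$.

**Conclusion.** By induction there is $y=(u_1,\dots,u_{n-1})\in(S^{r-1})^{n-1}$ with $(y,\mathbb E\ell')\in\mathcal C'$. By (10), the convex set $\mathcal C_{y,\mathbb E\ell}$ contains a point of norm at most 1. By (11), its volume exceeds that of the unit ball, so it also contains a point of norm greater than 1. The segment joining these points contains a unit vector $u_n$. ∎

*Proof of Theorem 1.* We may assume that the right side of (1) is positive. Let $C>0$ be such that $C^{-2}$ is strictly smaller than it, and let $A$ be a Komlós matrix. It suffices to show $\operatorname{vecdisc}_r(A)\le C$.

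Let $\psi\ge0$ be the first Dirichlet eigenfunction of the unit ball, with $\|\psi\|_2=1$, extended by zero. Put $\psi_c(x)=c^{-r/2}\psi(x/c)$. This function is even and Lipschitz, and

$$
\|\psi_c\|_2=1,\qquad \|\nabla\psi_c\|_2=\beta_r/c,\qquad \int\psi_c\nabla\psi_c=0 .
$$

Take $\Omega=(\mathbb R^r)^m$ and $\ell(\omega)=\omega$, and define

$$
\sqrt{F(x,\omega)}=\prod_{j=1}^n\psi_R(x_j)\ \prod_{i=1}^m\psi_C\Big(\omega_i+\sum_ja_{ij}x_j\Big),
$$

$$
\mathcal C=\Big\{(x,\omega):\ \Big|\omega_i+\sum_ja_{ij}x_j\Big|\le C\ \text{ for all } i\Big\}.
$$

In the variables $x_j$ and $\omega_i+\sum_ja_{ij}x_j$, the function $F$ is a product of even probability densities. Hence hypotheses 1 and 2 hold, and $\mathbb E\omega=0$.

The cross terms in the energy vanish because $\int\psi_c\nabla\psi_c=0$. Therefore

$$
\|\nabla_{x_j}\sqrt F\|_2^2=\beta_r^2\Big(\frac1{R^2}+\frac1{C^2}\sum_ia_{ij}^2\Big)\le\beta_r^2\Big(\frac{16}{\theta^4}+\frac1{C^2}\Big)=:\kappa^2 .
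$$

The choice of $C$ says exactly that $2\kappa<(r-2)(1+\theta/r)^{-3}$. Proposition 5 gives unit vectors with $(u_1,\dots,u_n,0)\in\mathcal C$. This proves (1).

For the asymptotic bound, put $\nu=r/2-1>0$. The upper bound of Qu and Wong [9] on the first zero of $J_\nu$ gives $\beta_r<\nu+1.856\,\nu^{1/3}+1.034\,\nu^{-1/3}$. Equivalently,

$$
\frac{2\beta_r}{r-2}<1+1.856\,\nu^{-2/3}+1.034\,\nu^{-4/3}. \tag{12}
$$

Take $\theta=2r^{1/5}$ in (1). Since $1.856\cdot2^{2/3}<2.95$, we obtain

$$
K_r\le1+2.95\,r^{-2/3}+O(r^{-4/5}). \qquad ∎
$$

The examples after Theorem 1 follow from (1) and (12), with $\theta=5$, $4.5$ and $6.5$ respectively.

## 5. Proof of Theorem 2

Let $C=6.74$. We may assume that all $v_j$ are nonzero.

### 5.1 A volume-preserving mixture of transforms

For $0\le s\le5$ put

$$
M(s)=(1-s/5)^2,\qquad \mu(s)=-M'(s),\qquad w(s)=(5-s)/2 .
$$

Then $\mu w=M$ and $w(1)=2$. For a bounded open convex set $D\subset\mathbb R^m$, possibly empty, and $v\ne0$, define

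$$
T_{v,s}D=\big\{x:\ \text{there is } c \text{ with } |c|\le w(s),\ \ x+(c-s)v\in D,\ \ x+(c+s)v\in D\big\}.
$$

This set is bounded, open and convex. It is symmetric about the origin if $D$ is. It increases with $D$ and decreases with $s$. An interval $[c-1,c+1]$ with $|c|\le2$ contains $1$ or $-1$, so

$$
T_{v,1}D\subseteq(D-v)\cup(D+v). \tag{13}
$$

The map $T_{v,1}$ is the Banaszczyk transform used in [5]. The lift used in [5] and [1] corresponds to the choice $M(s)=1-s/3$ and $w(s)=3-s$.

**Lemma 6.** *For $D$ and $v$ as above and every $e\in\mathbb R^m$:*

(a) $\displaystyle\int_0^5\operatorname{vol}(T_{v,s}D)\,\mu(s)\,ds=\operatorname{vol}(D)$.

(b) $\displaystyle\int_0^5s\operatorname{vol}(T_{v,s}D)\,\mu(s)\,ds=\int_0^5\operatorname{vol}\big(D\cap(D+2sv)\big)\,M(s)\,ds$.

(c) $\displaystyle\int_0^5\operatorname{vol}\big(T_{v,s}D\cap(T_{v,s}D+e)\big)\,\mu(s)\,ds\ge\operatorname{vol}\big(D\cap(D+e)\big)$.

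*Proof.* Consider a line parallel to $v$, with lengths measured in units of $v$. Suppose $D$ meets it in an interval of length $2b$. Then $T_{v,s}D$ meets it in length $2(b-s+w(s))\mathbf 1_{s<b}$, and $D\cap(D+2sv)$ meets it in length $2(b-s)_+$. Since $\mu w=M$, for $s\ne b$ we have

$$
2\big(b-s+w(s)\big)\mathbf 1_{s<b}\;\mu(s)=-\frac d{ds}\Big[2(b-s)_+M(s)\Big].
$$

Integrating over $s$ and over all such lines gives (a). Multiplying by $s$ and integrating by parts gives (b).

For (c), note that $T_{v,s}(D\cap(D+e))\subseteq T_{v,s}D\cap(T_{v,s}D+e)$, and apply (a) to $D\cap(D+e)$. ∎

### 5.2 Overlap of the cosine density

As in [1, 5, 10], we start from the even log-concave probability density

$$
p(x)=\prod_{i=1}^m\frac1C\cos^2\Big(\frac{\pi x_i}{2C}\Big)\mathbf 1_{|x_i|<C}.
$$

Let $O(e)=\int\min\{p(x),p(x+e)\}\,dx$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

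Akbas and Sra [1] proved the next estimate for $\|e\|_\infty\le C$. We need a larger range, so we repeat their argument and extend the one-variable inequality in it.

**Lemma 7.** *If $\|e\|_\infty\le4C/\pi$, then $O(e)\ge2\Phi\big(-\pi|e|/(2C)\big)$.*

*Proof.* For $0\le\delta<\pi$ and $\zeta\in\mathbb R$, let

$$
I(\delta,\zeta)=\frac2\pi\int_0^{\pi-\delta}(\sin x)^{1+i\zeta}\,(\sin(x+\delta))^{1-i\zeta}\,dx .
$$

Then $I(0,\zeta)=1$. For $\delta>0$, the substitution $e^y=\sin x/\sin(x+\delta)$ gives

$$
I(\delta,\zeta)=\frac{\sin^3\delta}{2\pi}\int_{\mathbb R}\frac{e^{i\zeta y}\,dy}{(\cosh y-\cos\delta)^2}.
$$

Differentiate in $\delta$ the classical integral

$$
\int_{\mathbb R}\frac{e^{i\zeta y}\,dy}{\cosh y-\cos\delta}=\frac{2\pi\sinh((\pi-\delta)\zeta)}{\sin\delta\,\sinh\pi\zeta}.
$$

Interpreting $\zeta=0$ by continuity, we obtain

$$
I(\delta,\zeta)=\frac{\sin\delta\,\sinh((\pi-\delta)\zeta)}{\sinh\pi\zeta}\,\Big[\cot\delta+\zeta\coth((\pi-\delta)\zeta)\Big].
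$$

The bracket is at least $k(\delta):=\cot\delta+1/(\pi-\delta)$. This is positive because $\cot x<1/x$ on $(0,\pi)$. So $I$ is positive and even in $\zeta$. Differentiating once more,

$$
-\partial_\delta\log I=\frac{1+\zeta^2}{\cot\delta+\zeta\coth((\pi-\delta)\zeta)}\le\frac{1+\zeta^2}{k(\delta)},
$$

with equality at $\zeta=0$. Hence $I(\delta,\zeta)\ge I(\delta,0)^{1+\zeta^2}$.

The derivative of $\log I(\delta,0)+\delta^2/2$ is $\delta-1/k(\delta)$. It has the sign of

$$
\chi(\delta)=\delta(\pi-\delta)\cos\delta-(\pi-2\delta)\sin\delta .
$$

We have $\chi(0)=\chi(\pi/2)=0$ and $\chi'(\delta)=(2-\delta(\pi-\delta))\sin\delta$. So $\chi$ first increases and then decreases on $[0,\pi/2]$, and is nonnegative there. Since $\chi(\pi-\delta)=-\chi(\delta)$, it is nonpositive on $[\pi/2,\pi]$.

Thus $\log I(\delta,0)+\delta^2/2$ attains its minimum over $[0,2]$ at an endpoint. It vanishes at $0$. It is positive at $2$, because

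$$
I(2,0)=\frac{(\pi-2)\cos2+\sin2}{\pi}>0.138>e^{-2}.
$$

Therefore $I(\delta,\zeta)\ge e^{-(1+\zeta^2)\delta^2/2}$ for $0\le\delta\le2$.

Finally, for $p_0,p_1>0$, the Fourier transform of the Cauchy density gives

$$
\min(p_0,p_1)=\int_{\mathbb R}p_0^{(1+i\zeta)/2}\,p_1^{(1-i\zeta)/2}\,\frac{d\zeta}{\pi(1+\zeta^2)} .
$$

Put $\delta_i=\pi|e_i|/(2C)\le2$ and $b=\pi|e|/(2C)$. By Fubini's theorem,

$$
O(e)=\int_{\mathbb R}\frac{\prod_iI(\delta_i,\zeta)}{\pi(1+\zeta^2)}\,d\zeta\ \ge\ \int_{\mathbb R}\frac{e^{-(1+\zeta^2)b^2/2}}{\pi(1+\zeta^2)}\,d\zeta=2\Phi(-b).
$$

For the last equality, both sides equal 1 at $b=0$ and have derivative $-2\varphi(b)$ for $b>0$. ∎

**Lemma 8.** *If $|v|\le1$, then $\int_0^5O(2sv)\,M(s)\,ds>1$.*

*Proof.* Put $a=\pi/C$ and $L=5a$, so that $a<0.46612$ and $2.3305<L<2.3306$. Lemma 7 applies for $s\le2/a$, and $2/a<5$. So the integral is at least

$$
\frac1a\int_0^2\Big(1-\frac bL\Big)^2\,2\Phi(-b)\,db=\frac1a\Big(c_0-\frac{2c_1}L+\frac{c_2}{L^2}\Big),
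\qquad c_k=\int_0^2b^k\,2\Phi(-b)\,db .
$$

We use the values $\Phi(-2)=0.0227501\ldots$, $\varphi(0)=0.3989422\ldots$ and $\varphi(2)=0.0539909\ldots$. Integration by parts gives

$$
\begin{aligned}
c_0&=4\Phi(-2)+2\varphi(0)-2\varphi(2)>0.78090,\\
c_1&=\tfrac12+3\Phi(-2)-2\varphi(2)<0.46027,\\
c_2&=\tfrac{16}3\Phi(-2)+\tfrac43\varphi(0)-4\varphi(2)>0.43729 .
\end{aligned}
$$

Hence $c_0-2c_1/L+c_2/L^2>0.78090-0.39500+0.08050=0.46640>a$. ∎

### 5.3 Averaging the parameters

For $\mathbf s\in[0,5]^n$, write $T_{\mathbf s}=T_{v_n,s_n}\circ\dots\circ T_{v_1,s_1}$. Let $D_h=\{p>h\}$ for $h\ge0$. These sets are bounded, open, convex and symmetric, and $D_0=(-C,C)^m$. Moreover,

$$
\int_0^\infty\operatorname{vol}(D_h)\,dh=1,\qquad \int_0^\infty\operatorname{vol}\big(D_h\cap(D_h+e)\big)\,dh=O(e).
$$

By Lemma 6(a), the function

$$
\operatorname{vol}(T_{\mathbf s}D_h)\,\prod_{j=1}^n\mu(s_j)
$$

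is a probability density in $(h,\mathbf s)$. Draw $(h,\mathbf s)$ from it.

To estimate $\mathbb Es_j$, first integrate out $s_n,\dots,s_{j+1}$ by Lemma 6(a). Next integrate out $s_j$ by Lemma 6(b). Then integrate out $s_{j-1},\dots,s_1$ by Lemma 6(c), and finally integrate over $h$. With Lemma 8, this gives

$$
\mathbb Es_j\ge\int_0^5O(2sv_j)\,M(s)\,ds>1\qquad(j=1,\dots,n). \tag{14}
$$

The set $\{(x,\mathbf s):x\in T_{\mathbf s}D_0\}$ is convex, by induction on $n$. Indeed, $w$ is affine, so each transform imposes jointly convex conditions on $(x,c,\mathbf s)$ and then projects out $c$. In particular,

$$
\Sigma=\{\mathbf s\in[0,5]^n:\ 0\in T_{\mathbf s}D_0\}
$$

is convex.

Almost surely $T_{\mathbf s}D_h$ is nonempty. Being symmetric and convex, it then contains $0$. Since $D_h\subseteq D_0$, we have $\mathbf s\in\Sigma$ almost surely, and (F1) gives $\mathbb E\mathbf s\in\Sigma$.

The set $T_{\mathbf s}D_0$ decreases in each $s_j$, so (14) implies $(1,\dots,1)\in\Sigma$. Applying (13) $n$ times gives signs with $\sum_j\varepsilon_jv_j\in D_0=(-6.74,\,6.74)^m$. This proves Theorem 2. ∎
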